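\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\usepackage[colorlinks]{hyperref}

\def\br{{\bf r}}
\def\bv{{\bm v}}
\def\calL{\mathcal{L}}
\def\e{\epsilon}
\def\pa{\partial}
\def\nn{\nonumber}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Divergent Second Viscosity and Sound Propagation at the Kosterlitz-Thouless Transition of Two-Dimensional Atomic Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this letter we extend the dynamical Kosterlitz-Thouless theory of first and second sound to include the relaxation of the number and the sizes of vortex pairs. The existing theory lets the counterflow polarise the pairs, but keeps the compressibilities and the specific heat at their equilibrium values. From the Fokker-Planck equation for the pairs we derive a dispersion equation in which these coefficients also depend on frequency, and we obtain its critical behaviour analytically. Two features emerge. First, although the thermodynamics has only an essential singularity, the second viscosity diverges as $(T_c-T)^{-3/2}$ below the transition and as $(T-T_c)^{-3}$ above it. Second, at finite frequency it grows as $\ln^3(1/\omega)$ at $T_c$, follows a universal scaling function that we give in closed form, and has a peak of height $\ln^6(1/\omega)$ slightly above $T_c$. This dissipation needs no counterflow and no parameter beyond those of the existing theory. It damps pure density waves, and it can be isolated by modulating the interaction strength of a uniform gas.
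\end{abstract}
\maketitle

The unbinding of vortex pairs destroys superfluidity in two dimensions (2D) in a remarkably quiet way. At the Berezinskii-Kosterlitz-Thouless (BKT) transition~\cite{Berezinskii,KT,Kosterlitz} the superfluid density jumps, while the specific heat and the compressibility stay smooth to all orders. Experiments on Helium films~\cite{Bishop} and atomic gases~\cite{Hadzibabic} have therefore looked for the transition mainly in the response to a flow and in the phase coherence, and the response to a compression is usually regarded as noncritical.

Ultracold gases make it possible to examine this view, because they are compressible and their normal component is free to move. Sound has been measured in uniform 2D Bose~\cite{Ville} and Fermi~\cite{Bohlen} gases, and both sounds, together with their widths, have been resolved in a hydrodynamic Bose gas~\cite{Christodoulou}. These modes have been studied with the Landau two-fluid equations~\cite{Ozawa,Furutani,Tononi} and with classical-field simulations~\cite{Singh}. Vortex motion was brought into the problem by Wu, Zhang and Zhai~\cite{WZZ}, who built on the dynamical Kosterlitz-Thouless (KT) theory of films~\cite{AHNS1,AT,AHNS2}. In their dispersion equation the superfluid density is divided by the dynamical dielectric constant $\e(\omega)$ of the vortices, and all other coefficients are static. Effective theories of phase relaxation by vortices have also been formulated~\cite{Davison,Armas}.

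However, a sound wave does more than polarise the pairs. It moves the fluid periodically towards and away from the transition, so that pairs must grow, shrink and annihilate. This is as slow as their polarisation. A lagging internal variable produces a second viscosity~\cite{ML}, which is the origin of the Landau-Khalatnikov attenuation at the $\lambda$ point~\cite{LK}. The relaxation of pair sizes has been studied after temperature quenches~\cite{Chu,Forrester}, and the bulk viscosity of Fermi gases has been calculated from kinetic theory in 2D~\cite{Chafin} and from pairing fluctuations in 3D~\cite{Enss}. To our knowledge the contribution of vortex pairs to the second viscosity at the BKT transition has not been obtained.

In this letter we calculate it. Our main result is a dispersion equation that contains that of Ref.~\cite{WZZ} as the limit in which the pair sizes adjust instantly. We then show that the new terms are singular at $T_c$, with power laws that have no counterpart in the static thermodynamics. All results are derived within the pair kinetics specified below, which has the same status as the dynamical KT theory itself. The derivations are given in the Supplemental Material.

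\textit{Dynamical KT Theory with Pair Relaxation.} We set $k_B=1$ and take perturbations to vary as $e^{-i\omega t}$. For a longitudinal wave the linearised equations of the two fluids are
\begin{align}
\pa_t\rho&=-\nabla\cdot{\bm j},\qquad \pa_t{\bm j}=-\nabla\Pi,\label{cons}\\
\pa_t(\rho s)&=-\nabla\cdot(\rho s\bv_n),\label{ent}\\
\pa_t\bv_s&=-\nabla\mu-\hat z\times{\bm J}_v.\label{vs}
\end{align}
Here $s$ and $\mu$ are the entropy and chemical potential per unit mass, $\Pi$ is the longitudinal stress, and ${\bm j}=\rho_s^0\bv_s+\rho_n^0\bv_n$ involves the bare densities. The vortex current is~\cite{AHNS2,WZZ}
\begin{equation}
{\bm J}_v=-i\omega[\e(\omega)-1]\,\hat z\times\bv_{ns},\qquad \bv_{ns}=\bv_n-\bv_s.\label{ohm}
\end{equation}
Reference~\cite{WZZ} closes these equations with the equilibrium equation of state. We close them with the distribution $\Gamma(\br)$ of pairs of separation $\br$.

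In equilibrium this distribution is $\Gamma_0=y^2(l)/r^4$, where $l=\ln(r/a)$ and $a$ is a cutoff of the order of the core size. The fugacity $y$ and the stiffness $K$ obey~\cite{Kosterlitz}
\begin{equation}
\frac{dK^{-1}}{dl}=4\pi^3y^2,\qquad \frac{dy}{dl}=(2-\pi K)y,\label{rg}
\end{equation}
with initial values that are smooth functions of $\rho$ and $s$. Out of equilibrium a pair has an excess chemical potential $T\psi(\br)$, with $\psi=\ln(\Gamma/\Gamma_0)$ at the local density and temperature. We use the Fokker-Planck equation of Refs.~\cite{AT,AHNS2}, written for a moving normal fluid,
\begin{align}
\pa_t\Gamma+\nabla\cdot(\Gamma\bv_n)&+\nabla_\br\cdot[\Gamma(\br\cdot\nabla)\bv_n]\nn\\
&=2D\,\nabla_\br\cdot[\Gamma(\nabla_\br\psi-{\bm F}/T)].\label{fp}
\end{align}
The constant $D$ is the vortex diffusion constant, and ${\bm F}=(2\pi\hbar\rho_s^0/m)\hat z\times\bv_{ns}$. Pairs are created and annihilated at $r=a$, where $\psi=0$.

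The part of $\Gamma$ that is odd in $\br$ is driven by ${\bm F}$ and gives Eq.~(\ref{ohm}). The even part is driven by $X_1=\delta\rho/\rho$ and $X_2=\delta s/s$, and it acts back on $\Pi$ and $\mu$. Let $\pa_1=(\pa/\pa\ln\rho)_s$ and $\pa_2=(\pa/\pa\ln s)_\rho$, and let $\theta$ be the angle between $\br$ and the wavevector. The whole effect of the even part is contained in the viscosity matrix
\begin{align}
Z_{ij}(\omega)&=T\ip{\phi_i}{(\calL-i\omega M)^{-1}\phi_j},\label{Z}\\
\phi_i&=\pa_i\ln\Gamma_0-2+2\pi K\cos^2\theta.\label{phi}
\end{align}
Here $\ip{f}{f'}=\int d^2r\,\Gamma_0ff'$, and $\calL f=-2D\Gamma_0^{-1}\nabla_\br\cdot(\Gamma_0\nabla_\br f)$ is the relaxation operator. The operator $M$, given in Eq.~(\ref{M}), accounts for the heat released by the pairs.

With $\rho_s(\omega)=\rho_s^0/\e(\omega)$ and $\rho_n(\omega)=\rho-\rho_s(\omega)$, the sound dispersion equation becomes
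\begin{equation}
\left[\frac{\omega^2}{k^2}-H_{11}\right]\left[\frac{\omega^2}{k^2}-\frac{\rho_s(\omega)}{\rho_n(\omega)}H_{22}\right]=\frac{\rho_s(\omega)}{\rho_n(\omega)}H_{12}^2,\label{sound}
\end{equation}
where
\begin{equation}
H_{ij}(\omega)=H^0_{ij}-i\omega Z_{ij}(\omega)/\rho.\label{H}
\end{equation}
The static entries are $H^0_{11}=1/\rho\kappa_s$, $H^0_{12}=s\,\pa_1T$ and $H^0_{22}=Ts^2/c_v$, with $\kappa_s$ the adiabatic compressibility and $c_v$ the specific heat.

Equations (\ref{Z})-(\ref{H}) are the central result of this letter. For $Z=0$ they reduce to the dispersion equation of Ref.~\cite{WZZ}. In general they amount to replacing its three static coefficients $1/\rho\kappa_s$, $Ts^2/c_v$ and $1/\rho\kappa_T$, where $\kappa_T$ is the isothermal compressibility, by $H_{11}$, $H_{22}$ and $H_{11}-H_{12}^2/H_{22}$. The matrix splits as $Z_{ij}=\zeta_{ij}+\eta$. The second viscosities $\zeta_{ij}$ come from the isotropic breathing of the pairs, and $\zeta_{11}$ is the ordinary bulk viscosity. The shear viscosity $\eta$ comes from their quadrupolar distortion. It obeys $|\eta(\omega)|\le TK(0)/32D$ and is not divergent.

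\textit{Critical Features of the Sound Modes.} The distance from the transition is measured by the invariant of Eq.~(\ref{rg}),
\begin{equation}
\Delta=8\left[\ln\frac{\pi K}{2}+\frac{2}{\pi K}-1\right]-(4\pi y)^2.\label{Delta}
\end{equation}
It is a smooth function of the state and is proportional to $T_c-T$ near $T_c$. We write $\Delta_i=\pa_i\Delta$. The frequency enters through $l_\omega=\ln(r_\omega/a)$, where $r_\omega=\sqrt{2D/\omega}$ is the diffusion length.

\textbf{(i) Divergence of the Second Viscosity.} On approaching the transition from the superfluid side we find
\begin{equation}
Z_{ij}(0)=\frac{T}{1152\pi D}\,\frac{(\pi^2-6)\Delta_i\Delta_j+o(1)}{\Delta^{3/2}}.\label{below}
\end{equation}
The core energy and the cutoff enter this amplitude only through $\Delta$. On the normal side, for $\Delta_i\neq0$,
\begin{equation}
Z_{ii}(0)\asymp \frac{T\Delta_i^2}{D}\,|\Delta|^{-3},\label{above}
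\end{equation}
where $\asymp$ means that the ratio of the two sides stays between positive constants. The amplitude here depends on how bound pairs are matched to free vortices at the correlation length $\xi$, and we do not determine it.

These laws have a simple origin. Near $T_c$ there are about $1/(l^2r^2)$ pairs per unit area and unit interval of $l$. A small change $\delta\Delta$ accumulates along the flow (\ref{rg}) and alters this number by the fraction $-l^2\delta\Delta/3$. Each interval therefore adds a term of order $l^2/r^2$ to the static susceptibilities, and the sum converges quickly. The viscosity carries an additional lifetime $r^2/D$, which cancels the small factor $1/r^2$. What remains is $\int l^2dl$, cut off at $l\sim\Delta^{-1/2}$. Above $T_c$ the pairs of size $\xi$ dominate instead, and they give $(\pa_i\ln\xi)^2\propto|\Delta|^{-3}$.

\textbf{(ii) Attenuation Peak at Finite Frequency.} Pairs larger than $r_\omega$ cannot follow the wave, so a finite frequency rounds the divergence. For $\omega\to0$ with $\Delta l_\omega^2\to z>-\pi^2$ we obtain
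\begin{equation}
Z_{ij}(\omega)=\frac{T\,l_\omega^3}{16\pi D}\left[\Delta_i\Delta_j\mathcal F(z)+o(1)\right],\label{scaling}
\end{equation}
with the universal function
\begin{equation}
\mathcal F(z)=\frac{1}{4z^{3/2}}\int_0^{\sqrt z}dt\left(\frac{t\coth t-1}{\sinh t}\right)^2.\label{F}
\end{equation}
This function is analytic at $z=0$, and for $z<0$ it is understood by continuation. Since $\mathcal F(0)=1/108$, at the transition itself
\begin{equation}
Z_{ij}(\omega)\simeq\frac{T\Delta_i\Delta_j}{1728\pi D}\ln^3\sqrt{\frac{2D}{\omega a^2}}.\label{crit}
\end{equation}
For large $z$, $\mathcal F\simeq(\pi^2-6)/72z^{3/2}$, which matches Eq.~(\ref{below}). For $z\to-\pi^2$, $\mathcal F\simeq2\pi^2/3(z+\pi^2)^3$. The loss therefore peaks on the normal side. Its height over the critical region is
\begin{equation}
\max_T\,{\rm Re}\,Z_{ii}(\omega)\asymp \frac{T\Delta_i^2}{D}\,l_\omega^6,\label{peak}
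\end{equation}
and a value of this order is reached when $\xi$ is a fixed fraction of $r_\omega$. This is the BKT analogue of the Landau-Khalatnikov peak.

\textit{Connection to Experiments.} Consider a weakly damped solution $\omega=\varpi-i\gamma$ of Eq.~(\ref{sound}), with amplitudes normalised by $X_1^2+(\rho_n/\rho_s)X_2^2=1$. To first order in the losses,
\begin{equation}
\gamma=\frac{\varpi\rho}{2\rho_s^0}X_2^2\,{\rm Im}\,\e(\varpi)+\frac{k^2}{2\rho}\sum_{ij}X_iX_j\,{\rm Re}\,Z_{ij}(\varpi).\label{gamma}
\end{equation}
The first term is the dielectric loss already present in Ref.~\cite{WZZ}. At $T_c$ one has ${\rm Im}\,\e\propto l_\omega^{-2}$~\cite{AHNS2}, so the two terms scale as $X_2^2k/l_\omega^2$ and $(X_1\Delta_1+X_2\Delta_2)^2k^2l_\omega^3$. The dielectric loss wins at the longest wavelengths whenever $X_2\neq0$. It vanishes for a pure density wave, and the new term is then the entire vortex damping. The inputs needed for Eq.~(\ref{gamma}) are listed in Tab.~\ref{tab}.

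\begin{table}[t]
\caption{\label{tab}Ingredients of the dispersion equation (\ref{sound}). Only the last two rows are new, and they require no additional input.}
\begin{ruledtabular}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc}
Quantities & Inputs & Source\\ \hline
$H^0_{ij}$ & equation of state & Ref.~\cite{Ozawa}\\
$\e(\omega)$ & $K(0),y(0),D/\omega a^2$ & Refs.~\cite{AHNS2,WZZ}\\
$\Delta_i,\phi_i$ & $K(0),y(0)$ versus $\rho,s$ & (\ref{Delta}), (\ref{source})\\
$Z_{ij}(\omega)$ & all of the above & (\ref{Z})\\
\end{tabular}
\end{ruledtabular}
\end{table}

A weakly interacting Bose gas is scale invariant, so an adiabatic compression does not change its distance from the transition. Our theory then gives $\zeta_{11}=\zeta_{12}=0$ identically, as this symmetry requires~\cite{Son}. The remaining viscosity $\zeta_{22}$ diverges, and it damps both sounds through their entropy content. The Monte Carlo results of Ref.~\cite{PS} fix its coefficient,
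\begin{equation}
\Delta_2\approx-\frac{4.9\,ms}{g(\kappa_T/\kappa_s-1)},\label{bose}
\end{equation}
where $g$ is the dimensionless coupling. In a Fermi gas the critical entropy $s_c$ varies along the BEC-BCS crossover, and $\Delta_1=-\Delta_2\,d\ln s_c/d\ln\rho$. Wherever this slope is nonzero the ordinary bulk viscosity diverges as well.

The cleanest probe is a uniform modulation $\delta g\cos\omega t$ of the coupling, which is known to measure bulk dissipation~\cite{Fujii}. It drives no counterflow, so the dielectric loss is absent. The vortex pairs absorb the power
\begin{equation}
\mathcal P=\tfrac12\,\omega^2\delta g^2\,{\rm Re}\,Z_{gg}(\omega)\label{power}
\end{equation}
per unit area. The coefficient $Z_{gg}$ obeys Eqs.~(\ref{below})-(\ref{peak}) with $\Delta_i$ replaced by $(\pa\Delta/\pa g)_{\rho,s}$. In particular $\mathcal P\propto\omega^2\ln^3(1/\omega)$ at $T_c$, for bosons as well as fermions.

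The asymptotic laws require $l_\omega\gg1$, and present experiments are not known to be in this regime. The fit of Ref.~\cite{WZZ} corresponds to $l_\omega\approx-1.2$. At such a value the pair sizes cannot be assumed to follow the wave, and Eq.~(\ref{Z}) has to be evaluated in full. A quantitative comparison would also need the viscosity and heat conduction of the vortex-free fluid. We do not attempt such a comparison here.

\textit{Concluding Remarks.} We have shown that the vortex kinetics which makes the superfluid density dynamical does the same to the compressibilities and the specific heat. The resulting second viscosity diverges at the BKT transition, and at finite frequency it produces an attenuation peak just above $T_c$. Its amplitude is proportional to $1/D$, whereas the low-frequency $\e(\omega)$ at $T_c$ depends on $D$ only logarithmically. A measurement of this loss would thus give direct access to the vortex diffusion constant, which has so far been a fitting parameter of the sound theory.

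\onecolumngrid
\newpage
\begin{center}
\textbf{Supplemental Material\\[3mm]
\large Divergent Second Viscosity and Sound Propagation at the Kosterlitz-Thouless Transition of Two-Dimensional Atomic Gases}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Derivation of the dispersion equation with pair relaxation}

\textit{Thermodynamics of the pair gas.} The cutoff $a$ is held fixed, and smaller pairs are counted as part of a background that is always in equilibrium. As in Refs.~\cite{AT,AHNS2}, the larger pairs move independently in the screened potential. The free energy density is then
\begin{equation}
f=f_0(\rho,T)+T\int_{r>a}d^2r\,\Gamma\left[\ln\frac{\Gamma}{\Gamma_0(\rho,T)}-1\right].
\end{equation}
Its minimum $f_{\rm eq}=f_0-T\int d^2r\,\Gamma_0$ contains the usual KT free energy of the vortices, and near the minimum $f=f_{\rm eq}+\frac T2\ip\psi\psi$. Differentiating with respect to $T$ at fixed $\Gamma$ gives $\rho s=\rho s_{\rm eq}(\rho,T)+\ip h\psi$, where $h=(\pa\ln\Gamma_0/\pa\ln T)_\rho$. At given $\rho$ and $s$ the temperature therefore differs from its equilibrium value by $-T\ip h\psi/\rho c_v$. In these variables the distribution and the energy density are
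\begin{equation}
\Gamma=\Gamma_0(\rho,s)\,[1+M\psi],\qquad e=e_{\rm eq}(\rho,s)+\frac T2\ip{\psi}{M\psi},\qquad M\psi=\psi-\frac{h\ip h\psi}{\rho c_v}.\label{M}
\end{equation}
The eigenvalues of $M$ are $1$ and $c_\infty/c_v$. Here $c_\infty=c_v-\ip hh/\rho$ is the specific heat at frozen $\Gamma$, which is positive in a stable fluid.

Below we use only that $M$ is symmetric, rotationally invariant, and bounded above and below by positive constants near $T_c$. The critical laws are therefore unchanged by any interaction between pairs that preserves $\Gamma_0$ and these properties. At $\omega=0$ the operator $M$ drops out altogether.

\textit{Stress and chemical potential.} Write $\chi_i=\pa_i\ln\Gamma_0$. The quantities $\mu$ and $T$ are the derivatives of $e$ with respect to $\rho$ and $\rho s$ at fixed $\Gamma$. Equation (\ref{M}) gives
\begin{equation}
\rho\,\delta\mu=\rho\,\delta\mu_{\rm eq}-T\ip{\chi_1-\chi_2}{\psi},\qquad \rho s\,\delta T=\rho s\,\delta T_{\rm eq}-T\ip{\chi_2}{\psi},
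\end{equation}
where ``eq'' denotes the equilibrium function of $\rho$ and $s$. The pressure follows from the Gibbs-Duhem relation, $\delta P=\rho\,\delta\mu+\rho s\,\delta T+T\ip1\psi$.

The third term of Eq.~(\ref{fp}) stretches the pairs. It does work at the rate $T\int d^2r\,\Gamma\,r_\beta(\pa\psi/\pa r_\alpha)\,\pa_\beta v_{n\alpha}$, so the pairs carry the stress $-T\int d^2r\,\Gamma\,r_\beta\,\pa\psi/\pa r_\alpha$. This is the Kramers stress familiar from polymer dumbbells~\cite{Bird}. We integrate by parts, using $\psi(a)=0$ and $\pa\ln\Gamma_0/\pa l=-2\pi K$. The longitudinal component becomes $T\ip{1-2\pi K\cos^2\theta}{\psi}$. With $b=2-2\pi K\cos^2\theta$ and $\phi_i=\chi_i-b$ we obtain
\begin{equation}
\delta\Pi=\delta P_{\rm eq}-T\ip{\phi_1}{\psi},\qquad \delta\Pi-\rho\,\delta\mu=\rho s\,\delta T_{\rm eq}-T\ip{\phi_2}{\psi}.\label{forces}
\end{equation}

\textit{Sound equations.} The linearised Eq.~(\ref{fp}) does not mix even and odd functions of $\br$. Its even part is
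\begin{equation}
\pa_t(\chi_1X_1+\chi_2X_2+M\psi)+b\,\nabla\cdot\bv_n=-\calL\psi.
\end{equation}
Equation (\ref{ent}) gives $\nabla\cdot\bv_n=-\pa_t(X_1+X_2)$, and hence $\psi=i\omega(\calL-i\omega M)^{-1}(\phi_1X_1+\phi_2X_2)$. We insert this in Eq.~(\ref{forces}) and use the Maxwell relation $\pa_2P=\rho s\,\pa_1T$. The result is
\begin{equation}
\delta\Pi/\rho=H_{11}X_1+H_{12}X_2,\qquad \delta\Pi/\rho-\delta\mu=H_{12}X_1+H_{22}X_2,\label{const}
\end{equation}
with the symmetric matrix $H$ of Eq.~(\ref{H}).

Equations (\ref{cons}) give $\omega^2X_1=k^2\delta\Pi/\rho$. Equations (\ref{cons})-(\ref{ohm}), together with ${\bm j}=\rho\bv_s+\rho_n^0\bv_{ns}$, give
\begin{equation}
\pa_tX_2=-\frac{\rho_s^0}{\rho}\nabla\cdot\bv_{ns},\qquad -i\omega\left[\e(\omega)-\frac{\rho_s^0}{\rho}\right]\bv_{ns}=-\nabla\left(\frac{\delta\Pi}{\rho}-\delta\mu\right).
\end{equation}
Eliminating $\bv_{ns}$ leaves
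\begin{equation}
\omega^2NX=k^2HX,\qquad N={\rm diag}\left(1,\ \frac{\rho_n(\omega)}{\rho_s(\omega)}\right),\label{matrix}
\end{equation}
and the vanishing of its determinant is Eq.~(\ref{sound}). The thermodynamic identity $H^0_{11}-(H^0_{12})^2/H^0_{22}=1/\rho\kappa_T$ shows that the case $Z=0$ is the equation of Ref.~\cite{WZZ}.

To obtain Eq.~(\ref{gamma}), we contract Eq.~(\ref{matrix}) with the real zeroth-order vector $X$ and take the imaginary part to first order. This uses ${\rm Im}\,N_{22}=\rho\,{\rm Im}\,\e/\rho_s^0$.

For a uniform modulation of $g$ we have $X_1=X_2=0$ in linear order, and the same steps apply with $\phi_g=(\pa\ln\Gamma_0/\pa g)_{\rho,s}$. The conjugate force $\pa e/\pa g$ acquires the term $-T\ip{\phi_g}{\psi}=-i\omega Z_{gg}\delta g$. The average of its product with $\pa_tg$ is Eq.~(\ref{power}).

\textit{Free vortices.} Above $T_c$ the bound pairs extend up to $\xi=ae^{l_\xi}$, where the growing fugacity reaches a fixed value $y_*$. Larger pairs are dissociated and form a gas of density $n_f=\xi^{-2}$, as in Refs.~\cite{AHNS2,WZZ}.

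We keep the dividing circle at the unperturbed $\xi$ and treat everything beyond it as an ideal reservoir of $N_f=n_f/2$ pairs, with a single chemical potential $T\psi(\xi)$. Two vortices make one pair, so $\delta N_f=(n_f/4)\psi(\xi)$ at fixed $\rho$ and $T$. The scalar product thus gains a point mass $n_f/4$ at $r=\xi$.

Let $N_\xi=2\pi\xi^2\Gamma_0(\xi)$. The reservoir is diluted at the rate $N_f\nabla\cdot\bv_n$, and it is fed by the convective flux $\frac12N_\xi\nabla\cdot\bv_n$. Its equilibrium content changes by $\pa_iN_f=(N_\xi-n_f)\pa_il_\xi$. The source at the point mass is therefore
\begin{equation}
\phi_{i,f}=\frac{4}{n_f}\left[(N_\xi-n_f)\,\pa_il_\xi-N_f+\tfrac12N_\xi\right].\label{atom}
\end{equation}
The last two terms also appear in the stress, as the osmotic pressure of the reservoir and as the boundary term of the partial integration. Equations (\ref{forces})-(\ref{matrix}) hence hold unchanged.

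\textit{Scope of the model.} As in Ref.~\cite{WZZ}, the pairs respond locally, which requires $kr_\omega\ll1$. Equation (\ref{fp}) convects them with $\bv_n$. The general vortex equation of Ref.~\cite{AHNS2} allows a further nondissipative drift along $\bv_s-\bv_n$, which also propels a pair at a speed of order $\hbar/mr$. We have not included this drift. By power counting it adds to $\phi_2$ terms that are bounded in $r$. The calculation below shows that bounded terms do not affect the leading singularities.

\section{Response of the recursion relations to the sound wave}

Let $x=\pi K-2$, $Y=4\pi y$ and $B(x)=(1+x/2)^2$, and let a prime denote $d/dl$. Equations (\ref{rg}) and (\ref{Delta}) read
\begin{equation}
x'=-BY^2,\qquad Y'=-xY,\qquad Y^2=W(x)-\Delta,\qquad W(x)=\int_0^x\frac{2t\,dt}{B(t)}.\label{flow}
\end{equation}
The initial values $x_0$ and $Y_0$ are positive near the transition. In what follows $C$ and $c$ denote positive constants that do not depend on $\Delta$, $l$ or $\omega$.

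\textit{Exact form of the source.} Varying $x'=-B(W-\Delta)$ at fixed $l$ gives $(\pa_ix/BY^2)'=\Delta_i/Y^2$. Thus $\pa_ix=BY^2(c_i+\Delta_iQ)$, where $Q(l)=\int_0^ldl'\,Y^{-2}$ and $c_i=\pa_ix_0/[B(x_0)Y_0^2]$. Combining this with $\pa_iY^2=(2x/B)\pa_ix-\Delta_i$, we find
\begin{equation}
\phi_i=-\Delta_i\Phi+(2c_i+1)x+\pi K\cos2\theta,\qquad \Phi=Y^{-2}-2xQ,\qquad \Phi'=2BY^2Q.\label{source}
\end{equation}
The function $\Phi$ is positive and increasing, and it is the only unbounded term. Above $T_c$ the condition $Y(l_\xi)=4\pi y_*$ gives $\pa_il_\xi=c_i-\Delta_i\Phi(l_\xi)/2x(l_\xi)$. Equation (\ref{atom}) therefore has the same structure, $\phi_{i,f}=-\Delta_i\Phi_f+O(1)$, with $|\Phi_f|\le C\Phi(l_\xi)$. We now need bounds on $S=Y\Phi$, together with its scaling limit.

\textit{Bounds for $\Delta\ge0$.} Here $x>0$ and $cx^2\le Y^2+\Delta\le x^2$, so that $x\ge Y$ and $x\ge\sqrt\Delta$. Then $(1/Y)'\ge1$ and $Y(l)\le Y(l/2)e^{-\sqrt\Delta\,l/2}$. Since $Y$ decreases we also have $Y^2Q\le l$, which bounds $\Phi'$ by $Cl$. With $S'=-xS+Y\Phi'$ it follows that
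\begin{equation}
Y\le\frac{Ce^{-\sqrt\Delta\,l/2}}{1+l},\quad x\le\frac{C}{1+l}+C\sqrt\Delta,\quad S\le C(1+l)e^{-\sqrt\Delta\,l/2},\quad |S'|\le C(1+\sqrt\Delta\,l)e^{-\sqrt\Delta\,l/2}.\label{b1}
\end{equation}

\textit{Bounds for $\Delta=-\delta^2<0$.} Now $x$ decreases to a negative value $x(l_\xi)$, which stays away from both $0$ and $-2$. Along the way $c(x^2+\delta^2)\le-x'\le C(x^2+\delta^2)$. Rescaling the integral $l_\xi=\int dx/[B(W+\delta^2)]$ gives $\delta\,l_\xi\to\pi$. Integrating $(1/x)'\ge c$ from either end gives
\begin{equation}
|x|,\ Y\le \frac{C}{1+d},\qquad d=\min(l,\,l_\xi-l).
\end{equation}
Fix $\beta<1$. For $l\le\beta l_\xi$ we have $-x\le C/l_\xi$. Hence $Y(l)\le CY(l')$ for $l'<l$, and $Y^2Q\le Cl$. As before,
\begin{equation}
|x|,\ Y\le\frac{C}{1+l},\qquad S\le C(1+l),\qquad |S'|\le C\qquad (l\le\beta l_\xi).\label{b2}
\end{equation}
For larger $l$ we use $Y\ge\delta$, which implies $Q\le C\delta^{-3}$. Then
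\begin{equation}
S\le\frac1Y+2|x|YQ\le\frac{C\delta^{-3}}{(1+d)^2}\qquad (l\ge l_\xi/2).\label{b3}
\end{equation}
In particular, $S\le C(1+l)^3$ and $\int dl\,Y^2\le C$ on both sides of the transition.

\textit{Scaling limit.} Let $L\to\infty$ with $\Delta L^2\to z$, and put $l=Lu$ and $x=\tilde x/L$, where $u>0$ and $zu^2>-\pi^2$. Since $W(x)=x^2+O(x^3)$ and $W\ge cx^2$, the quadrature of Eq.~(\ref{flow}) tends to $u=\int_{\tilde x}^\infty dt/(t^2-z)$. Therefore
\begin{equation}
Lx\to\sqrt z\coth(\sqrt z\,u),\qquad LY\to\frac{\sqrt z}{\sinh(\sqrt z\,u)},\qquad \frac{Q}{L^3}\to\frac{\sinh(2\sqrt z\,u)-2\sqrt z\,u}{4z^{3/2}}.\label{lim}
\end{equation}
The last limit uses $Y(l)\le CY(l')$ to dominate the integrand. Substitution in Eq.~(\ref{source}) gives
\begin{equation}
\frac{S(Lu)}{L}\to\Sigma_z(u)=\frac{\sqrt z\,u\coth(\sqrt z\,u)-1}{\sqrt z\,\sinh(\sqrt z\,u)}.\label{Sigma}
\end{equation}

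\section{Calculation of the viscosity matrix}

\textit{Shear part.} Different angular harmonics are not mixed by $\calL$ or $M$. The last term of Eq.~(\ref{source}) therefore adds the same number $\eta$ to every $Z_{ij}$. On the harmonic $\cos2\theta$ one has $\calL\ge8D/r^2$, so that
\begin{equation}
|\eta(\omega)|\le\eta(0)\le\frac{T}{8D}\int d^2r\,\Gamma_0r^2(\pi K\cos2\theta)^2=\frac{\pi^3T}{8D}\int dl\,K^2y^2\le\frac{TK(0)}{32D}.
\end{equation}
The last step uses $K'=-4\pi^3K^2y^2$.

\textit{Variational form of the isotropic part.} For a real isotropic source $\phi$ and real $p\ge0$, define
\begin{equation}
G_\phi(p)=\ip{\phi}{(\calL+pM)^{-1}\phi}=\sup_\psi\left[2\ip\phi\psi-\ip{\psi}{\calL\psi}-p\ip{\psi}{M\psi}\right].
\end{equation}
Take $M=1$ first. We substitute $\psi=r^2q(l)/2DY$ and $p=(2D/a^2)e^{-2\ell}$, and use $2\pi r^2\Gamma_0=Y^2/8\pi r^2$. The gradient term becomes $\int dl\,(q'+\pi Kq)^2/16\pi D$. After a partial integration,
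\begin{equation}
16\pi D\,G_\phi=\sup_{q(0)=0}\int dl\left[2Y\phi\,q-q'^2-\left(V+e^{2(l-\ell)}\right)q^2\right],\qquad V=(2+x)^2\left(1+\frac{Y^2}{4}\right).\label{var}
\end{equation}
The potential satisfies $c\le V\le C$ and $|V-4|\le C(|x|+Y^2)$. Above $T_c$ the integral ends at $l_\xi$, and the functional has the additional terms
\begin{equation}
\frac{4\pi\phi_f}{Y}\,q-\left[\pi K+\frac{2\pi}{Y^2}e^{2(l_\xi-\ell)}\right]q^2,\qquad\text{evaluated at } l=l_\xi.\label{bdry}
\end{equation}

Dropping $q'^2$ and maximising at each point gives an upper bound,
\begin{equation}
16\pi D\,G_\phi\le\int dl\,\frac{Y^2\phi^2}{V+e^{2(l-\ell)}}+\frac{C\phi_f^2}{1+e^{2(l_\xi-\ell)}},\label{upper}
\end{equation}
where the last term is absent for $\Delta\ge0$. Any trial function gives a lower bound. For general $M$, the function $G_\phi(p)$ lies between its $M=1$ values at $cp$ and $Cp$. This only shifts $\ell$ by a bounded amount.

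\textit{Real frequencies and bounded sources.} The spectral theorem for $M^{-1/2}\calL M^{-1/2}$ gives $G_\phi(p)=\int d\nu(\lambda)/(\lambda+p)$, with a positive measure $\nu$ on $\lambda\ge0$. From $|\lambda-i\omega|\ge(\lambda+\omega)/\sqrt2$ and the Cauchy-Schwarz inequality we obtain
\begin{align}
|G_\phi(-i\omega)-G_\phi(\omega)|&\le\int\frac{2\omega\,d\nu(\lambda)}{(\lambda+\omega)^2}\le4\left[G_\phi(\omega/2)-G_\phi(\omega)\right],\label{cont}\\
|\ip{\phi}{(\calL-i\omega M)^{-1}\tilde\phi}|&\le\left[2G_\phi(\omega)G_{\tilde\phi}(\omega)\right]^{1/2}.\label{cs}
\end{align}
For a bounded source, Eq.~(\ref{upper}) gives $G\le C$. Equations (\ref{source}) and (\ref{cs}) then imply
\begin{equation}
Z_{ij}(\omega)=T\Delta_i\Delta_j\,G_\Phi(-i\omega)+O\!\left(1+G_\Phi(\omega)^{1/2}\right).\label{reduce}
\end{equation}
The same estimate holds after any bounded addition to the sources, and it holds for $Z_{gg}$. It remains to evaluate $G_\Phi$, for which $Y\phi=S$ in Eq.~(\ref{var}).

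\textit{Zero frequency below $T_c$.} Here $\ell=\infty$ and $V\ge4$, so Eq.~(\ref{upper}) bounds $16\pi DG_\Phi(0)$ by $\frac14\int dl\,S^2$. The trial function $q=\min(l,1)S/4$ attains this value up to terms of order $1+\int dl\,[S'^2+(V-4)S^2]$. By Eq.~(\ref{b1}) these are $O(\Delta^{-1})$. We now set $L=\Delta^{-1/2}$ in Eq.~(\ref{Sigma}), with Eq.~(\ref{b1}) providing domination, and find
\begin{equation}
16\pi D\,\Delta^{3/2}G_\Phi(0)\to\frac14\int_0^\infty du\,\Sigma_1^2(u).
\end{equation}
The integral follows from an identity that can be checked by differentiation,
\begin{equation}
3\int_0^wdt\left(\frac{t\coth t-1}{\sinh t}\right)^2=2\int_0^wdt\,t\coth t+\frac{2w}{\sinh^2w}-w^2\coth^3w-\coth w.
\end{equation}
For large $w$ one has $\int_0^wdt\,t\coth t=w^2/2+\pi^2/12+o(1)$, so the right side tends to $\pi^2/6-1$. Hence $\frac14\int_0^\infty du\,\Sigma_1^2=(\pi^2-6)/72$. With Eq.~(\ref{reduce}) this is Eq.~(\ref{below}).

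\textit{Critical window.} Let $\ell\to\infty$ with $\Delta\ell^2\to z>-\pi^2$, and choose $u_1>1$ such that $zu_1^2>-\pi^2$. By Eqs.~(\ref{b1}) and (\ref{b2}), on the interval $l\le u_1\ell$ we have
\begin{equation}
S\le C(1+l),\qquad |S'|\le C,\qquad |V-4|\le\frac{C}{1+l}.
\end{equation}
In Eq.~(\ref{upper}), replacing $V$ by $4$ on $l<\ell$ costs $O(\ell^2)$. The range $\ell<l<u_1\ell$ also contributes $O(\ell^2)$. The remaining range and the reservoir are exponentially small, because $S\le C(1+l)^3$.

For the lower bound we take $q=\min(l,1,\ell-l)S/4$ on $[0,\ell]$ and $q=0$ elsewhere. The edges, the gradient term, the term in $V-4$ and the exponential term each cost $O(\ell^2)$. The two bounds agree, and
\begin{equation}
16\pi D\,G_\Phi(p)=\frac14\int_0^\ell dl\,S^2+O(\ell^2).\label{window}
\end{equation}

A bounded shift of $\ell$ changes the right side by $O(\ell^2)$. Equation (\ref{window}) therefore holds for general $M$, and the right side of Eq.~(\ref{cont}) is $O(l_\omega^2)$. It follows that Eq.~(\ref{window}) also holds at $p=-i\omega$, with $\ell=l_\omega$. Finally, Eq.~(\ref{Sigma}) with $L=l_\omega$ gives
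\begin{equation}
\frac{1}{4l_\omega^3}\int_0^{l_\omega}dl\,S^2\to\frac14\int_0^1du\,\Sigma_z^2(u)=\mathcal F(z),
\end{equation}
which establishes Eqs.~(\ref{scaling}) and (\ref{F}).

The value $\mathcal F(0)=1/108$ follows from $\Sigma_0=u/3$. For $z<0$ the integrand of Eq.~(\ref{F}) becomes $(1-t\cot t)^2/\sin^2t$, with $z$ replaced by $|z|$ in the limit and the prefactor. It behaves as $\pi^2/(\pi-t)^4$ near $t=\pi$, which gives the pole quoted in the main text.

\textit{Zero frequency above $T_c$.} Inserting Eqs.~(\ref{b2}) and (\ref{b3}) in Eq.~(\ref{upper}) gives $G_\Phi(0)\le C\delta^{-6}$. On the interval $[l_\xi-1,l_\xi]$ both $-x$ and $Y$ exceed a positive constant, and $Q\ge c\delta^{-3}$ by Eq.~(\ref{lim}). Thus $S\ge2|x|YQ\ge c\delta^{-3}$ there. A trial function of fixed shape, supported in this interval and with a height proportional to $\delta^{-3}$, gives $G_\Phi(0)\ge c\delta^{-6}$. Since $\delta^2=|\Delta|$, this is Eq.~(\ref{above}).

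\textit{Height of the peak.} Because $V\ge c$ and $K(l_\xi)\ge c$, Eqs.~(\ref{var}) and (\ref{bdry}) show that the spectrum lies above $\lambda_{\min}=cD/\xi^2$. For $\omega\le\lambda_{\min}$ we have ${\rm Re}\,G_\Phi(-i\omega)\ge G_\Phi(0)/2$. At the temperature where $\omega=\lambda_{\min}$, the length $\xi$ is a fixed fraction of $r_\omega$ and $\delta\simeq\pi/l_\omega$. There ${\rm Re}\,G_\Phi(-i\omega)\ge cl_\omega^6$.

For the opposite bound we use $|G_\Phi(-i\omega)|\le\sqrt2\,G_\Phi(\omega)$ and distinguish two cases. If $l_\xi\le2l_\omega$, then $G_\Phi(\omega)\le G_\Phi(0)\le Cl_\omega^6$. Otherwise, or if $\Delta\ge0$, we have $S\le C(1+l)$ for $l\le l_\omega$ and $S\le C(1+l)^3$ beyond it. Equation (\ref{upper}) then again gives $G_\Phi(\omega)\le Cl_\omega^6$. This establishes Eq.~(\ref{peak}).

\section{Parameters of the weakly interacting Bose gas}

Scale invariance means that $y$ depends on $r$ and $\rho$ only through $r\sqrt\rho$ at fixed $s$. Then $\chi_1=\frac12(\ln y^2)'=-x$, and the isotropic part $\chi_1+x$ of $\phi_1$ vanishes. Above $T_c$ we also have $\pa_1l_\xi=-1/2$, so Eq.~(\ref{atom}) vanishes as well. Hence $\zeta_{11}=\zeta_{12}=0$ at every frequency.

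To find $\Delta_2$, let $\bar\mu=m\mu/T$ and $\mathcal D_s=2\pi K(\infty)$. Near the transition, Ref.~\cite{PS} gives
\begin{equation}
\frac{4}{\mathcal D_s}+\ln\frac{\mathcal D_s}{4}=1+0.61\,\frac{\bar\mu-\bar\mu_c}{g}.
\end{equation}
Comparison with Eq.~(\ref{Delta}) at $l=\infty$ shows that $\Delta\approx4.9(\bar\mu-\bar\mu_c)/g$.

Let $\bar P(\bar\mu)$ be the reduced pressure and $\mathcal D=d\bar P/d\bar\mu$ the phase space density. Then~\cite{Ozawa}
\begin{equation}
ms=\frac{2\bar P}{\mathcal D}-\bar\mu,\qquad \frac{\kappa_T}{\kappa_s}=\frac{2\bar P}{\mathcal D^2}\frac{d\mathcal D}{d\bar\mu}.
\end{equation}
It follows that $d(ms)/d\bar\mu=1-\kappa_T/\kappa_s$, and $\Delta_2=s\,d\Delta/ds$ is given by Eq.~(\ref{bose}).

\end{document}
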